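\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\vb}{\boldsymbol b}
\newcommand{\vz}{\boldsymbol z}
\newcommand{\ve}{\boldsymbol e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Mutation-finite cluster algebras with coefficients]{Mutation-finite cluster algebras with coefficients: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felikson and Tumarkin determined all mutation-finite exchange matrices with frozen rows. We give a short proof of their theorem, treating skew-symmetric and skew-symmetrizable matrices together, and amend its statement for a few small surfaces and orbifolds.
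\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A cluster algebra of geometric type~\cite{FZ4} is encoded by a skew-symmetrizable integer $n\times n$ matrix $B=(b_{ij})$ with several frozen rows attached. It is \emph{mutation-finite} if mutations produce only finitely many such extended matrices. Felikson, Shapiro and Tumarkin~\cite{FeSTu1,FeSTu2} classified the mutation-finite matrices without frozen rows, and Felikson and Tumarkin~\cite{FeTu} settled the general case. Our purpose is to simplify the proof of the latter result.

Frozen rows mutate independently of each other, so they can be studied one at a time. The matrix $B$ has to be mutation-finite, and we may suppose that its diagram is connected. (The \emph{diagram} has an arrow $i\to j$ of \emph{weight} $|b_{ij}b_{ji}|$ whenever $b_{ij}>0$.) The following terms come from~\cite{FeTu}, except that we allow the zero vector.

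\begin{definition}
A row vector $\vb=(b_1,\dots,b_n)\in\Z^n$ is \emph{admissible} if $B$ with the frozen row $-\vb$ is mutation-finite. It has the \emph{annulus property} for an arrow $i\to j$ of weight $4$ if
$$b_i\le 0\qquad\text{and}\qquad b_{ij}b_i+2b_j=0 .$$
\end{definition}

For a double arrow $i\Rightarrow j$, that is, for $b_{ij}=-b_{ji}=2$, this reads $b_i=-b_j\le0$. For an arrow with $(b_{ij},-b_{ji})=(1,4)$ it reads $b_i=-2b_j\le 0$.

Outside the case of surfaces and orbifolds, every restriction on admissible vectors will come from one elementary statement.

\begin{prop}[Lemma~\ref{key}]
\label{p-key}
If a connected acyclic matrix not of finite type has an admissible vector $\vb\ne0$, then it is of affine type, $\vb$ is orthogonal to the null root, and $\vb$ is non-negative at sinks and non-positive at sources.
\end{prop}

The classification~\cite[Theorem~1.10]{FeTu} is as follows. We refer to punctures and orbifold points together as \emph{interior points}.

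\begin{theorem}
\label{main}
Let $B$ be connected and mutation-finite.
\begin{itemize}
\item[(1)] In finite type, all vectors are admissible.
\item[(2)] If $B$ is of affine type and has an arrow of weight $4$, the admissible vectors are those with the annulus property for this arrow.
\item[(3)] If $B$ comes from a surface or orbifold $S$, the admissible vectors are those of the peripheral laminations, with the following exceptions. On a disk with one interior point all laminations are allowed. On a disk with two interior points and on a once-punctured annulus, curves with both ends at interior points are allowed as well. Theorem~\ref{t-core} and Corollary~\ref{c-standard} give the criterion in coordinates.
\item[(4)] A quiver of type $X_6$ is completed to a quiver of type $X_7$ by exactly one vector, and the admissible vectors are its non-negative integer multiples.
\item[(5)] For all other types, only the zero vector is admissible.
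\end{itemize}
\end{theorem}

The exceptions in (3) are not listed in~\cite{FeTu}, but they are necessary. The disks are of finite or affine type, and Reading and Stella~\cite{RS} have already noted that a correction is needed in affine type. We have not seen the once-punctured annulus recorded; Example~\ref{ex} confirms this exception independently of our proof.

We compare the argument with the earlier ones.
\begin{itemize}
\item[--] In affine type, \cite{FeTu} uses generators of the cluster modular groups~\cite{KG}, an inspection of mutation classes, and unfoldings. Reading and Stella~\cite{RS} describe the admissible vectors in this type uniformly, as the points of the imaginary wall, using the structure theory of affine mutation fans. We use a counting argument, which needs neither the group nor the fan.
\item[--] For the extended affine types, $X_6$ and $X_7$, the proofs in~\cite{FeTu} follow a general vector along mutation sequences, of length up to $41$, and admissibility for $X_6$ is checked on generators of the modular group. We apply Proposition~\ref{p-key} to subdiagrams, and the only explicit mutation is at the center of $X_6$.
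\item[--] For surfaces we keep the mapping class group argument of~\cite{FeTu}. The analysis of curves which leads there to the criterion in coordinates is replaced by the injectivity of shear coordinates on a subsurface.
\end{itemize}

Section~\ref{background} states the results we quote; none of them is taken from~\cite{FeTu} or~\cite{RS}. Part (1) is among them, as it is in~\cite{FeTu}. Section~\ref{acyclic} proves Proposition~\ref{p-key} and deals with rank~$2$. Parts (2), (4) and (3) are proved in Sections~\ref{affine}, \ref{x} and~\ref{surfaces}. In view of Theorem~\ref{class}, part (5) consists of Corollary~\ref{rank2} and Theorems~\ref{t-ext} and~\ref{t-x7}.

\section{Background}
\label{background}

\subsection{Mutations and Cartan matrices}
Put $[a]_+=\max(a,0)$. The mutation $\mu_k$ replaces an entry $b_{ij}$ of an extended matrix by $-b_{ij}$ if $k\in\{i,j\}$, and by $b_{ij}+\operatorname{sgn}(b_{ik})[b_{ik}b_{kj}]_+$ otherwise. Hence it acts on $\vb$ by
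\begin{equation}
\label{mut}
b_k'=-b_k,\qquad b_j'=b_j+[b_k]_+[-b_{kj}]_+-[-b_k]_+[b_{kj}]_+\quad (j\ne k).
\end{equation}
Admissibility is therefore preserved by mutations, by restriction to a full subdiagram, and by multiplication by a non-negative integer.

Fix a positive diagonal integer matrix $D$ such that $DB$ is skew-symmetric. The \emph{Cartan matrix} $A$ of $B$ has diagonal entries $2$ and off-diagonal entries $-|b_{ij}|$, so $DA$ is symmetric. If $A$ is connected and not of finite type, then by~\cite[Theorem~4.3]{Kac} there is a column $\delta$ with positive entries for which one of two alternatives holds. Either all entries of $A\delta$ are negative, or $\delta$ spans $\ker A$. In the second case $A$ is \emph{affine}, and $\delta$, scaled to be a primitive integer vector, is its \emph{null root}. The real roots then form finitely many classes modulo $\R\delta$ \cite[Proposition~6.3]{Kac}.

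We say that $B$ is of \emph{finite} or \emph{affine type} if it is mutation-equivalent to an acyclic matrix whose Cartan matrix is of that type. In finite type the number of seeds is finite for every choice of coefficients~\cite{FZ2}. This is Theorem~\ref{main}(1).

\subsection{The classification without coefficients}

\begin{theorem}[\cite{FeSTu1,FeSTu2,FeSTu3}]
\label{class}
The connected mutation-finite matrices are those of rank $2$, those of finite or affine type, those coming from surfaces and orbifolds, those of types $X_6$ and $X_7$, and those of the seven extended affine types.
\end{theorem}

The quiver $X_7$ of Derksen and Owen~\cite{DO} consists of the three triangles
$$0\to1\Rightarrow2\to0,\qquad 0\to3\Rightarrow4\to0,\qquad 0\to5\Rightarrow6\to0,$$
and $X_6$ is obtained from it by deleting the vertex $6$.

Each extended affine class contains a diagram of the following shape (see~\cite{FeSTu1,FeSTu2} and~\cite[Section~6]{KG}). Take a star with center $c$ whose arms are paths. Add a vertex $c'$, a double arrow $c'\Rightarrow c$, and for the first vertex $a$ of each arm an arrow $a\to c'$ of the same weight as $c\to a$. The table gives the numbers of vertices in the arms. A superscript is the weight of $c\to a$, and all other weights in the star equal~$1$.
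$$
\begin{array}{c|ccccccc}
&E_6^{(1,1)}&E_7^{(1,1)}&E_8^{(1,1)}&F_4^{(*,*)}&F_4^{(*,+)}&G_2^{(*,*)}&G_2^{(*,+)}\\ \hline
\text{arms}\rule{0pt}{14pt}&2,2,2&1,3,3&1,2,5&2,2^{[2]}&1,3^{[2]}&1,1^{[3]}&2^{[3]}\\[2pt]
\text{star}&\widetilde E_6&\widetilde E_7&\widetilde E_8&\widetilde F_4&\widetilde F_4&\widetilde G_2&\widetilde G_2
\end{array}
$$
An arm can be reoriented freely by mutations at sinks and sources other than its first vertex. We orient all arms away from $c$.

\subsection{$C$-matrices}
\label{cmat}
Let $B$ be mutation-equivalent to an acyclic matrix $B_0$. Attach the identity matrix below $B_0$, and mutate until the top half becomes $B$. For a further sequence of mutations $u$, read from left to right, let $B_u$ and $C_u$ be the top and bottom halves of the result. Let $\vb_u$ be the image under $u$ of a vector $\vb$ attached to $B$. We need three general facts.
\begin{itemize}
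\item[(C1)] The columns of $C_u$ are real roots for the Cartan matrix of $B_0$ \cite[Theorem~1.4]{ST}.
\item[(C2)] We have $C_u\in GL_n(\Z)$ and $C_u^TDB_0C_u=DB_u$. Moreover $C_{uk}=C_uE$, where $E$ depends only on $B_u$, $k$ and the sign of the $k$-th column of $C_u$ \cite{NZ}.
\item[(C3)] If $C_u=C_v$, then $\vb_u=\vb_v$ for every $\vb$. Indeed, a seed with principal coefficients is determined by its $C$-matrix \cite[Theorem~2.5]{CHL}, and it determines the coefficients in any semifield \cite[Proposition~3.13]{FZ4}.
\end{itemize}

\subsection{Laminations}
\label{lam}
We follow~\cite{FST} and \cite[Sections~12, 13]{FT} for surfaces, and \cite{FeSTu3} for orbifolds. As usual, spheres with fewer than four interior points are excluded. Homeomorphisms preserve the orientation, the marked points, and the orbifold points with their weights ($2$ or $1/2$). Up to homeomorphism, $S$ has finitely many (tagged) triangulations, and every triangulation is connected by flips to its homeomorphic images.

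A \emph{lamination} is a finite family of disjoint simple curves, considered up to isotopy. An end of a curve lies at an unmarked point of $\partial S$, or spirals into a puncture, or lies at an orbifold point of weight $1/2$. Each orbifold point receives at most one end. Three kinds of curves are forbidden: closed curves bounding a disk with at most one interior point, curves isotopic to a piece of $\partial S$ with at most one marked point, and curves returning to a puncture without enclosing anything. A curve is \emph{peripheral} if it is isotopic to a component of $\partial S$ or to a piece of one, and a lamination is peripheral if all its curves are.

A triangulation $T$ defines a matrix $B(T)$. Let $\vb(T,L)$ be minus the vector of shear coordinates of a lamination $L$.

\begin{theorem}[\cite{FT,FeSTu3}]
\label{shear}
The map $L\mapsto\vb(T,L)$ is a bijection from laminations to $\Z^n$. Flips of $T$ act on the pair $(B(T),\vb(T,L))$ as mutations.
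\end{theorem}

Shear coordinates are computed locally, with $L$ in minimal position. In each triangle that it traverses, a curve cuts off a corner lying on its left or on its right. A crossing with an arc contributes $0$ if the corners cut off just before and just after it lie on the same side. Otherwise it contributes $\pm1$, according to which side comes first. For a closed curve, the inner arc of a self-folded triangle has the coordinate of the enclosing loop. A pending arc $\gamma$ is treated as such a loop around its orbifold point, and its coordinate is then multiplied by $\eps_\gamma$. Here $\eps_\gamma=2$ for pending arcs of weight $1/2$, and $\eps_\gamma=1$ for all other arcs.

\section{Acyclic diagrams and the annulus property}
\label{acyclic}

Let $B$ be acyclic. Order the vertices so that the head of each arrow precedes its tail, and let $\tau$ be the sequence of mutations at all vertices in this order (the Coxeter sequence of~\cite{BGP}). Each vertex is a sink when its turn comes, so the Cartan matrix $A$ never changes, and $\tau$ restores $B$. Thus $\tau$ acts on vectors as a bijection of $\Z^n$, and admissible vectors are $\tau$-periodic.

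In affine type the next lemma is closely related to~\cite[Proposition~4.17]{RRS}, by which periodic vectors lie in the imaginary wall. We prove it directly, by means of a monotone quantity.

\begin{lemma}
\label{key}
Let $B$ be connected and acyclic, with $A$ not of finite type, and let $\vb\ne0$ be $\tau$-periodic. Then $A$ is affine, $\vb\,\delta=0$, and $\vb$ is non-negative at sinks and non-positive at sources.
\end{lemma}

\begin{proof}
Take $\delta>0$ with $A\delta=0$ or $A\delta<0$. By~\eqref{mut}, mutation at a sink $k$ increases $\vb\,\delta$ by
$$[b_k]_+\sum_{j}|b_{kj}|\delta_j-2b_k\delta_k\;=\;2\delta_k[-b_k]_+\;+\;(-A\delta)_k[b_k]_+ .$$
Both terms on the right are non-negative, so they vanish all along a periodic orbit. Let $x_k$ be the $k$-th coordinate of the vector just before $\tau$ mutates at $k$. The vanishing of the first term says that $x_k\ge0$. Hence~\eqref{mut} becomes linear and gives
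\begin{equation}
\label{lin}
b_k=x_k-\sum_{k\to j}x_j|b_{jk}|,\qquad (\tau\vb)_k=-x_k+\sum_{j\to k}x_j|b_{jk}|,
\end{equation}
where the arrows are those of $B$. If $A\delta<0$, the vanishing of the second term gives $x=0$, and so $\vb=0$. Therefore $A$ is affine. The first formula in~\eqref{lin} shows that $b_k\ge0$ at a sink. The second, applied to $\tau^{-1}\vb$, shows that $b_k\le0$ at a source.

With $x$ written as a row, \eqref{lin} is equivalent to $\vb-\tau\vb=xA$ and $\vb+\tau\vb=xB$. Let $X$ be the sum of the rows $x$ over the orbit of $\vb$, which has length $N$, say. Then $XA=0$, so $X=\lambda\delta^TD$ for some $\lambda$. Since $\vb\,\delta$ is constant on the orbit and $DB$ is skew-symmetric,
\[2N\,\vb\,\delta=XB\delta=\lambda\,\delta^TDB\delta=0.\qedhere\]
\end{proof}

\begin{cor}
\label{rank2}
An admissible vector has the annulus property for every arrow of weight $4$. A diagram of rank $2$ with weight greater than $4$ has no non-zero admissible vector.
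\end{cor}

\begin{proof}
Apply Lemma~\ref{key} to a single arrow $i\to j$ of weight at least $4$. Its Cartan matrix is affine only for weight $4$, and then $(\delta_i,\delta_j)$ is proportional to $(b_{ij},2)$.
\end{proof}

\section{Diagrams of affine type}
\label{affine}

The idea is that a vector with the annulus property is fixed by a mutation sequence of infinite order. If its mutation class were infinite as well, the number of seeds would grow at least quadratically, whereas it grows linearly.

\begin{lemma}
\label{twist}
Let $B$ be mutation-finite, and let $\vb$ have the annulus property for an arrow $1\to2$ of weight $4$. Then $\mu_2$ followed by $\mu_1$ fixes the pair $(B,\vb)$.
\end{lemma}

\begin{proof}
Let $r$ be a row of the extended matrix other than the first two. Then $-r$ has the annulus property for $1\to2$. For the frozen row this is the assumption. For a row of $B$ it follows from Corollary~\ref{rank2}, because $B$ is mutation-finite. Thus $r_2\le0$ and $|b_{21}|r_2=-2r_1$. In particular, $b_{2j}\ge0$ for $j>2$.

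It follows that $\mu_2$ keeps $r_j$ for $j>2$, and takes $(r_1,r_2)$ to $(r_1+|b_{21}|r_2,-r_2)=-(r_1,r_2)$. By skew-symmetrizability, $\mu_2$ therefore negates the entries lying in the first two rows or columns, and keeps all the others. The new vector has the annulus property for $2\to1$, so $\mu_1$ negates the same entries again.
\end{proof}

Now let $B$ be of affine type, with the notation of Section~\ref{cmat}. Linear growth in affine type is known~\cite[Theorem~1.1]{FeSTTu}; we prove the version that we need.

\begin{lemma}
\label{growth}
The sequences $u$ of length at most $N$ give $O(N)$ distinct matrices $C_u$.
\end{lemma}

\begin{proof}
Let $\delta$ be the null root for $B_0$, and consider the skew form $\omega(x,y)=x^TDB_0y$. The functional $\omega(\delta,\cdot)$ is non-zero, being positive on the basis vector of a sink. The maps $x\mapsto x+\lambda\,\omega(\delta,x)\delta$, $\lambda\in\R$, form a one-parameter group. Those with integer matrices form an infinite cyclic subgroup; let $G$ be a generator.

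Write $u\sim v$ if $B_u=B_v$ and the corresponding columns of $C_u$ and $C_v$ agree modulo $\R\delta$. By (C1) and the mutation-finiteness of $B$, there are finitely many classes. If $u\sim v$, then $C_vC_u^{-1}$ has the form $x\mapsto x+f(x)\delta$, and by (C2) it is an integer matrix preserving $\omega$. The last condition reads $f(x)\omega(\delta,y)=f(y)\omega(\delta,x)$. So $f$ is proportional to $\omega(\delta,\cdot)$, and $C_vC_u^{-1}$ is a power of $G$.

Hence $C_u=G^{m(u)}R_u$, with $R_u$ in a fixed finite set. By (C2), the matrix $G^{m(uk)-m(u)}=R_uER_{uk}^{-1}$ takes finitely many values. So a single mutation changes $m$ by a bounded amount, and the lemma follows.
\end{proof}

\begin{theorem}
\label{t-aff}
Let $B$ be of affine type, with an arrow $1\to2$ of weight $4$. The admissible vectors are exactly those with the annulus property for this arrow.
\end{theorem}

\begin{proof}
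The property is necessary by Corollary~\ref{rank2}. Suppose that $\vb$ has it but is not admissible. Then for every $N$ there are sequences $u_0,\dots,u_N$ of length at most $N$ taking $(B,\vb)$ to distinct pairs. Let $w$ be the sequence $2,1$, which fixes $(B,\vb)$ by Lemma~\ref{twist}. We claim that the $(N+1)^2$ sequences
$$w^iu_j,\qquad 0\le i,j\le N,$$
give distinct $C$-matrices. Their lengths are at most $3N$, so for large $N$ this contradicts Lemma~\ref{growth}.

Let $w^iu_j$ and $w^{i'}u_{j'}$ give the same $C$-matrix. By (C2) and (C3) they take $(B,\vb)$ to the same pair, so $j=j'$. Undoing $u_j$, we get $C_{w^i}=C_{w^{i'}}$. If $i\ne i'$, then by (C3) every vector is $w$-periodic. But on the subdiagram $1\to2$ the sequence $w$ is $\tau$, and $(1,0)$ is not $\tau$-periodic by Lemma~\ref{key}. Hence $i=i'$.
\end{proof}

\section{Extended affine diagrams}

\begin{theorem}
\label{t-ext}
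In the seven extended affine classes, only the zero vector is admissible.
\end{theorem}

\begin{proof}
Take the diagram described after Theorem~\ref{class}, and consider first the star alone. We claim that all its $\tau$-periodic vectors are non-negative on the arms. At the tip of an arm, which is a sink, this is Lemma~\ref{key}. If $i\to j$ are consecutive vertices of an arm, then~\eqref{lin} gives
$$b_i=x_i-x_j=(\tau\vb)_j,$$
so the claim for $j$ implies the claim for $i$.

Now let $\vb$ be admissible for the whole diagram. The annulus property for $c'\Rightarrow c$ gives $b_c=-b_{c'}\ge0$. So the restriction of $\vb$ to the star is non-negative. By Lemma~\ref{key} it is orthogonal to the positive vector $\delta$, hence it vanishes. Then $b_{c'}=0$ as well.
\end{proof}

\section{The classes $X_6$ and $X_7$}
\label{x}

\begin{theorem}
\label{t-x6}
The admissible vectors for $X_6$ are $(b_0,\dots,b_5)=\lambda(-1,0,0,0,0,2)$ with $\lambda\in\Z_{\ge0}$.
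\end{theorem}

\begin{proof}
For $\lambda=1$ we get the mutation-finite quiver $X_7$ with the vertex $6$ frozen. So this vector is admissible, and so are its non-negative multiples.

Conversely, let $\vb$ be admissible, and let $\vb'$ be its image under $\mu_0$. The quiver $\mu_0(X_6)$ has the simple arrows
$$1,3,5\to0,\qquad 0\to2,4,\qquad 1\to2\to3\to4\to1,\qquad 2,4\to5.$$
It contains four non-oriented cycles as full subquivers. Each has null root $(1,\dots,1)$, so Lemma~\ref{key} yields:
$$
\begin{array}{lll}
\{1,0,2\}:\quad& b_1'\le0\le b_2',\quad& b_1'+b_0'+b_2'=0,\\[2pt]
\{3,0,4\}:& b_3'\le0\le b_4',& b_3'+b_0'+b_4'=0,\\[2pt]
\{2,3,4,5\}:& b_2'\le0\le b_5',& b_2'+b_3'+b_4'+b_5'=0,\\[2pt]
\{4,1,2,5\}:& b_4'\le0\le b_5',& b_4'+b_1'+b_2'+b_5'=0.
\end{array}
$$
The inequalities give $b_2'=b_4'=0$. The equations then give $\vb'=\lambda(1,-1,0,-1,0,1)$ with $\lambda\ge0$. Mutating back at $0$, we obtain $\vb=\lambda(-1,0,0,0,0,2)$.
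\end{proof}

Only $\lambda=1$ gives a quiver of type $X_7$, since such quivers are connected and have no arrows of multiplicity greater than $2$. The assertion of Theorem~\ref{main}(4) is invariant under mutations, so it holds for every quiver in the class of $X_6$.

\begin{theorem}
\label{t-x7}
In the class of $X_7$, only the zero vector is admissible.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t-x6} to two copies of $X_6$ in $X_7$. Deleting the vertex $6$ gives $b_1=\dots=b_4=0$. Deleting the vertex $2$ gives $b_3=\dots=b_6=0$ and $b_1=-2b_0$.
\end{proof}

\section{Diagrams from surfaces and orbifolds}
\label{surfaces}

\subsection{Peripheral laminations}
A disk with one interior point is of finite type, and we exclude it from now on. Let $F$ be the compact surface obtained from $S$ by removing small open disks around the interior points. A curve of a lamination becomes a closed curve or a properly embedded arc in $F$. Call it \emph{almost peripheral} if it is peripheral, or if $F$ is a pair of pants and both ends of the curve are at interior points.

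An orbifold point receives at most one end, so the second possibility can occur only on a disk with two interior points or on a once-punctured annulus. The next theorem is therefore the description in Theorem~\ref{main}(3). Its proof is that of~\cite[Theorem~3.2]{FeTu}, with the choice of the twisting curve spelled out.

\begin{theorem}
\label{t-per}
The vector $\vb(T,L)$ is admissible if and only if all curves of $L$ are almost peripheral.
\end{theorem}

\begin{proof}
For a homeomorphism $\varphi$ we have $\vb(\varphi^{-1}T,L)=\vb(T,\varphi L)$. There are finitely many triangulations up to homeomorphism. So, by Theorem~\ref{shear}, the vector is admissible exactly when $L$ has a finite orbit under the mapping class group. This means that each curve of $L$ has a finite orbit.

There are finitely many peripheral curves, and finitely many simple arcs in a pair of pants up to isotopy with free ends. So the almost peripheral curves form a finite invariant set.

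Let $\ell$ be any other curve. It is neither peripheral nor forbidden, so it cannot be isotoped into $\partial F$. If $F$ has positive genus or at least four boundary components, then $F$ is filled by simple closed curves not parallel to $\partial F$, and one of them, $Z$, crosses $\ell$ essentially. Otherwise $S$ is an annulus without interior points, or $F$ is a pair of pants. In both cases $\ell$ has an end on a component of $\partial S$, and it crosses essentially the closed curve $Z$ parallel to this component. The powers of the Dehn twist along $Z$ take $\ell$ to curves whose intersection numbers with $\ell$ are unbounded (see~\cite[Chapter~3]{FaM} for these standard facts). So the orbit of $\ell$ is infinite.
\end{proof}

\subsection{The criterion in coordinates}
Suppose that $S$ is neither a disk with at most two interior points nor a once-punctured annulus. Choose a marked point $p_s$ on each boundary component $\partial_s$. Let $\gamma_s$ be the loop at $p_s$ parallel to $\partial_s$; it is $\partial_s$ itself if there are no other marked points on $\partial_s$. Let $T$ be any ideal triangulation containing these loops.

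Removing the polygons between $\gamma_s$ and $\partial_s$ leaves a triangulated surface or orbifold $S^\circ$ with one marked point on each boundary component. Write $\vb^\circ$ for the restriction of $\vb$ to the arcs inside $S^\circ$. Let $Z_s$ be the closed curve in $S^\circ$ parallel to $\gamma_s$, and let $\vz_s$ be its vector.

\begin{theorem}
\label{t-core}
A vector $\vb$ is admissible for $B(T)$ if and only if $\vb^\circ=\sum_s\lambda_s\vz_s$ with all $\lambda_s\in\Z_{\ge0}$.
\end{theorem}

\begin{proof}
The curves $Z_s$ are the only peripheral curves allowed on $S^\circ$. If $\vb$ is admissible, then so is $\vb^\circ$, and Theorem~\ref{t-per} for $S^\circ$ gives the required form.

Conversely, let $\vb=\vb(T,L)$ and $\vb^\circ=\sum\lambda_s\vz_s$. Put $L$ in minimal position and cut it along the loops $\gamma_s$. Among the pieces lying in $S^\circ$, discard those which merely go around a point $p_s$; they contribute nothing to $\vb^\circ$. The remaining pieces form a lamination of $S^\circ$ with vector $\vb^\circ$. By the injectivity in Theorem~\ref{shear}, it consists of $\lambda_s$ copies of each $Z_s$. Every other curve of $L$ is thus made of pieces lying in a polygon and pieces going around the corresponding point $p_s$. It can be isotoped into a collar of $\partial_s$, so it is peripheral. By Theorem~\ref{t-per}, $\vb$ is admissible.
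\end{proof}

Let $\gamma_s,\alpha_s,\beta_s$ be the sides of the triangle of $S^\circ$ adjacent to $\gamma_s$, named so that this triangle contributes the arrow $\alpha_s\to\beta_s$. We write $\ve_i$ for the standard basis vectors.

\begin{cor}
\label{c-standard}
Suppose that the arcs $\alpha_s,\beta_s$ are all distinct and that none is a side of a self-folded triangle. Then $\vb$ is admissible if and only if it vanishes on all other arcs inside $S^\circ$ and
$$\eps_{\beta_s}b_{\alpha_s}=-\eps_{\alpha_s}b_{\beta_s}\le0\qquad\text{for every }s.$$
\end{cor}

\begin{proof}
The curve $Z_s$ goes around $p_s$, cutting off corners on one side. It then closes up along $\gamma_s$, cutting off the corner between $\alpha_s$ and $\beta_s$ on the other side. So exactly two crossings contribute, with opposite signs, and
$$\vz_s=\eps_{\beta_s}\ve_{\beta_s}-\eps_{\alpha_s}\ve_{\alpha_s}.$$
The overall sign depends only on the local picture. It can be read off from the annulus with two marked points, where $\alpha_s\Rightarrow\beta_s$ and Corollary~\ref{rank2} applies. Finally, $\vz_s$ is primitive, since both arcs are pending only on a disk with two interior points. Now apply Theorem~\ref{t-core}.
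\end{proof}

The standard triangulations of~\cite[Theorems~8.2 and~9.8]{FeTu} are of this kind. For an inner boundary component the pair $\alpha_s,\beta_s$ forms a double arrow, and for the outer one it is the pair called $v_1,v_2$ there. The other arcs inside $S^\circ$ form the set called $I$. So the corollary specializes to conditions (a1)--(a3) of those theorems.

\begin{example}
\label{ex}
Let $S$ be a once-punctured annulus, and let $T$ contain $\gamma_1$, $\gamma_2$ and the loop at the puncture which separates them. With this loop numbered $0$, the quiver of $S^\circ$ is
$$0\to1\Rightarrow2\to0,\qquad 0\to3\Rightarrow4\to0.$$
The vector $\ve_0$ is admissible for this quiver, since it completes it to the mutation-finite quiver $X_6$. But it is not a combination of $\vz_1=\ve_2-\ve_1$ and $\vz_2=\ve_4-\ve_3$, so its lamination is not peripheral.

The vectors $\pm\ve_0$ belong to the two curves which follow the loop $0$ and spiral into the puncture. These are the two additional almost peripheral curves. Allowing them in the proof of Theorem~\ref{t-core}, we find that a vector is admissible for $B(T)$ exactly when it has the annulus property for $1\Rightarrow2$ and $3\Rightarrow4$.
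\end{example}

\end{document}
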